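\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}

\title[A converse to the generalized Boson-Fermion correspondence]
{A converse to the generalized Boson-Fermion correspondence and the rigidity of ribbon functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam showed that a representation of a Heisenberg algebra with a chosen
basis yields symmetric functions having a tableau formula, Pieri rules and
a Cauchy identity. We show that the Cauchy identity implies the other two
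properties, and we find exactly when the functions come from a
representation. We then prove that positivity determines the
representation. For the parameters of Lascoux, Leclerc and Thibon, every
self-adjoint representation with positive Pieri coefficients is a sum of
tensor products of ribbon Fock spaces. The same holds for every
$q$-statistic on tableaux whose Cauchy kernel deforms a power of the Schur
kernel. Examples show that the conditions on the parameters are sharp.
\end{abstract}
\maketitle

\section{Introduction}

Under the classical Boson-Fermion correspondence, the natural basis of the
Fermionic Fock space goes over to the Schur functions. Lam~\cite{Lam}
extended this to any graded representation of a Heisenberg algebra $H[a_i]$
with a chosen basis $S$. He attached symmetric functions $F_s$ and $G_s$ to
each $s\in S$ and proved that they have three properties.
\begin{enumerate}
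\item They are generating functions of weighted tableaux, a tableau being a
chain in $S$.
\item They satisfy a Cauchy identity whose kernel depends only on the
parameters $a_i$.
\item They satisfy Pieri rules whose coefficients are the weights of the
steps of a tableau.
\end{enumerate}

Our purpose is to run this correspondence backwards. The converse
in~\cite[\S7]{Lam} is partial. It starts from given operators and assumes
that the $G_s$ are linearly independent, which excludes the main example,
the ribbon functions of~\cite{LLT}. Lam also asks which parameters and
representations give interesting functions, and he proposes positivity of
the Pieri coefficients as a test.

\medskip
Our first result, Theorem~\ref{thm:converse}, turns Lam's theorem into an
equivalence. Property (2) implies (1) and (3). The functions come from a
representation exactly when (2) holds and the graded cardinality of $S$
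satisfies an explicit inequality. The proof is linear algebra.

Our main results identify the representation itself when the Pieri
coefficients are positive. Consider the parameters
$a_k=q^{2kg_1}+\cdots+q^{2kg_n}$, which include those of the Schur
functions, of their tensor powers and of the ribbon functions.
Theorem~\ref{thm:positive} determines all $(g_1,\dots,g_n)$ for which every
positive self-adjoint representation is a sum of tensor products of ribbon
Fock spaces. This is always so when the $g_i$ are distinct. Nothing is
assumed about the set $S$: partitions, horizontal strips, cores and the
spin statistic all come out of the proof.

In Theorem~\ref{thm:tableau} we prescribe neither the parameters nor
self-adjointness. We assume instead that each tableau is weighted by a
power of $q$, and that $F$ and $G$ count the same tableaux. Then
$a_2\ge a_1$ at $q=1$. If equality holds and every shape has a standard
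tableau, then the functions are products of ribbon functions. This fails as
soon as $a_2$ takes its next possible value. We do not classify the
representations with $a_2>a_1$ at $q=1$, and Macdonald weights lie outside
our hypotheses.

\medskip
Fomin~\cite{Fom} derived Cauchy identities from commutation relations, and
Numata~\cite{Num} derived Pieri rules in Fomin's setting. These results,
like Lam's, go from operators to identities. The closest results in the
opposite direction that we know of are Kerov's characterization of
Macdonald polynomials~\cite{Ker}, which concerns orthogonal bases indexed
by partitions, and Zelevinsky's structure theorem for positive self-adjoint
Hopf algebras~\cite{Zel}, which assumes a product and a coproduct. At $q=1$
our sets $S$ are unions of differential posets~\cite{Sta}, and those are
too numerous to classify~\cite{SZ}. Uniqueness theorems for them, and for
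weighted versions, assume a lattice structure~\cite{Sta,Byr,Wor}. Here the
second Heisenberg relation replaces that assumption.

\medskip
Section~\ref{sec:lam} recalls Lam's correspondence and
Section~\ref{sec:converse} proves its converse. In
Section~\ref{sec:ribbon} we state the classification theorems. We find the
tableaux in Section~\ref{sec:one} and their weights in
Section~\ref{sec:weights}. Section~\ref{sec:examples} contains examples.

\section{Symmetric functions and Heisenberg algebras}\label{sec:lam}

Let $K$ be a field of characteristic $0$ and $\Lambda$ the ring of symmetric
functions over $K$, with the notation of~\cite{Mac} and Hall inner product
$(\cdot,\cdot)$. The algebra $H[a_i]$ has generators $B_k$ for $k\ne0$, with
$[B_k,B_{-k}]=ka_k$ for $k>0$ and all other pairs commuting. Put
\[
U(x)=\sum_{k\ge0}U_kx^k=\exp\sum_{k\geq1}\frac{B_{-k}x^k}{k},\qquad
D(y)=\sum_{k\ge0}D_ky^k=\exp\sum_{k\geq1}\frac{B_ky^k}{k},
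\]
and $\phi(z)=\exp\sum_{k\ge1} a_kz^k/k$. The defining relations say that the
$U_k$ commute, that the $D_k$ commute, and that
\begin{equation}\label{eq:DU}
D(y)U(x)=\phi(xy)\,U(x)D(y).
\end{equation}
In particular
\begin{equation}\label{eq:first}
[U_1,U_k]=0,\qquad [D_1,U_k]=a_1U_{k-1}.
\end{equation}

By a \emph{representation} we mean a module $V$ with a chosen basis
$S=\bigsqcup_{d\ge0}S_d$, each $S_d$ finite, in which $U_k$ raises degree by
$k$ and $D_k$ lowers it by $k$. We write $|s|$ for the degree of $s$, and
$\ip{\cdot,\cdot}$ for the form that makes $S$ orthonormal. The
\emph{tableau formulae}
\begin{equation}\label{eq:tab}
F_{s/t}=\ip{\cdots U(x_2)U(x_1)\,t,s},\qquad
G_{s/t}=\ip{\cdots D(x_2)D(x_1)\,s,t}
\end{equation}
define symmetric functions. Fix $b\in S_0$ and put $F_s=F_{s/b}$ and
$G_s=G_{s/b}$. Let $f\mapsto f[a]$ be the endomorphism $p_k\mapsto a_kp_k$
of $\Lambda$. Then $\Lambda$ is a module on which $U_k$ acts as
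multiplication by $h_k[a]$ and $D_k$ acts as $h_k^\perp$.

\begin{theorem}[{Lam \cite[\S\S5--6]{Lam}}]\label{thm:lam}
Let all $a_k$ be nonzero. Then we have the Cauchy identity
\begin{equation}\label{eq:cauchy}
\sum_sF_s(X)G_s(Y)=\prod_{i,j}\phi(x_iy_j)
\end{equation}
and the Pieri rules
\begin{equation}\label{eq:pieri}
\begin{aligned}
h_k[a]\,G_s&=\sum_t\ip{U_ks,t}G_t,&\qquad h_k^\perp G_s&=\sum_t\ip{D_ks,t}G_t,\\
h_k[a]\,F_s&=\sum_t\ip{D_kt,s}F_t,& h_k^\perp F_s&=\sum_t\ip{U_kt,s}F_t.
\end{aligned}
\end{equation}
In particular $s\mapsto G_s$ is a map of modules $V\to\Lambda$.
\end{theorem}

\section{The converse}\label{sec:converse}

In this section only the functions are given.

\begin{theorem}\label{thm:converse}
Let all $a_k$ be nonzero. Let $S=\bigsqcup_{d\geq 0} S_d$ with each $S_d$
finite, and let $b\in S_0$. Let $F_s,G_s\in\Lambda$ be homogeneous of degree
$|s|$, with $F_s=G_s=\delta_{sb}$ for $s\in S_0$.
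\begin{enumerate}
\item If \eqref{eq:cauchy} holds, then there are commuting operators $U_k$
and commuting operators $D_k$ on the span of $S$ for which $F_s$ and $G_s$
are given by \eqref{eq:tab} and satisfy \eqref{eq:pieri}.
\item The functions come from a representation of $H[a_i]$ with basis $S$ if
and only if \eqref{eq:cauchy} holds and the series
\[
\omega(z)=\prod_{k\ge1}(1-z^k)\sum_{d\ge0}|S_d|\,z^d
\]
has nonnegative coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be the span of $S$. The map $f\mapsto f[a]$ is bijective, so we may
define graded linear maps $\iota:\Lambda\to V$ and $\Phi:V\to\Lambda$ by
\[
\iota(f[a])=\sum_s(f,F_s)\,s,\qquad \Phi(s)=G_s.
\]
The right side of \eqref{eq:cauchy} is $\sum_\la m_\la(X)\,h_\la[a](Y)$.
Comparing coefficients of $m_\la(X)$, we see that \eqref{eq:cauchy} says
$\Phi\iota=\mathrm{id}$. Thus $V=\iota(\Lambda)\oplus W$ with $W=\ker\Phi$.

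Let $U_k$ and $D_k$ act on $\iota(\Lambda)$ as they do on $\Lambda$. On $W$
let them act either by zero or through any graded action of $H[a_i]$. Then
$\Phi$ and $\iota$ intertwine these operators. For $\Phi$ this is the first
line of \eqref{eq:pieri}. For $\iota$ it is the second line, because
$h_k^\perp(f[a])=(h_k[a]^\perp f)[a]$. Iterating the two rules for
$h_k^\perp$ down to degree zero gives \eqref{eq:tab}. This proves (1).

The Hilbert series of $W$ is $(\omega(z)-1)/\prod_k(1-z^k)$, and
$\omega(0)\geq1$. So if $\omega$ has nonnegative coefficients, we can make
$W$ a direct sum of shifted copies of the module $\Lambda$. Conversely, a
representation satisfies \eqref{eq:cauchy} by Theorem~\ref{thm:lam}. It is
isomorphic to $\Lambda\otimes\Omega$, where $\Omega$ is the common kernel of
the $B_k$ with $k>0$ \cite[Lemma 9.13]{Kac}. Hence $\omega$ is the Hilbert
series of $\Omega$.
\end{proof}

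\begin{example}
Take $a_k=1$. Let $S$ consist of $b$ and two copies of each nonempty
partition $\la$, and give each copy $F=s_\la/2$ and $G=s_\la$. These
functions have all three properties. But
$\omega(z)=2-\prod_k(1-z^k)=1+z+z^2-z^5-\cdots$, so they come from no
representation with basis $S$.
\end{example}

\section{Ribbon functions and positivity}\label{sec:ribbon}

From now on $K$ is the fraction field of the ring $\Q[q^\R]$ of finite sums
$\sum c_\alpha q^\alpha$ with real exponents. This covers statistics with
several parameters: substitute $q_j=q^{\xi_j}$ with the $\xi_j$ linearly
independent over $\Q$.

Let $Y^n$ be the set of $n$-tuples of partitions. We call its elements
\emph{shapes}, and the $n$ components \emph{lanes}. Diagrams are drawn in
the English convention, and $x^E,x^S,x^{NE},\dots$ denote the neighbors of a
box $x$. The content $c(x)$ is the column number minus the row number. We
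order the boxes so that shapes are the finite order ideals; boxes in
different lanes are incomparable. A \emph{corner} of a shape is a maximal
box. A \emph{horizontal strip} is a skew shape with at most one box in each
column of each lane. We will often use the following evident fact.
\begin{itemize}
\item[(A)] Among the shapes to which a given skew shape $H$ can be added
there is a smallest one. The others are reached from it by adding, one at a
time, boxes incomparable with all boxes of $H$.
\end{itemize}

Fix $N\ge1$, real numbers $\gamma,\sigma$, and integers $\pi_1,\dots,\pi_N$
that are distinct modulo $N$. A box $x$ in lane $i$ has \emph{position}
$\pi(x)=Nc(x)+\pi_i$. Encode $\la\in Y^N$ by placing beads at the integers
$N(\la^{(i)}_l-l)+\pi_i$ for all $i$ and all $l\ge1$. Adding $x$ moves a bead
from $\pi(x)-N$ to $\pi(x)$, and the \emph{spin} of the move is the number of
beads jumped. The spin of a horizontal strip is the total spin when its
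boxes are added in order of increasing position. Put
\[
U_k\la=\sum_Hq^{k\gamma+\sigma\,\mathrm{spin}(H)}(\la+H),\qquad D_k=U_k^T,
\]
summed over the horizontal strips $H$ of size $k$ that can be added to
$\la$. These are the operators adding and removing horizontal $N$-ribbon
strips on partitions with a fixed $N$-core. By \cite{KMS,LLT}, or in this
form by \cite[Theorems 3 and 6]{LamR}, they define a representation with
\[
a_k=\sum_{j=0}^{N-1}q^{2k(\gamma+j\sigma)}.
\]
We call it a \emph{ribbon representation}. Its functions are the ribbon
functions $\mathcal G^{(N)}(q^\gamma X;q^\sigma)$. For $N=1$ and $\gamma=0$
they are the Schur functions.

On a tensor product of representations, $U(x)$ and $D(y)$ act as the tensor
products of the corresponding operators. The parameters add and the
functions multiply. A \emph{ribbon product} is a tensor product of ribbon
representations, with its grading possibly shifted. At $q=1$ every ribbon
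product with $n$ lanes becomes the same representation on $Y^n$, with
$a_k=n$. We call it the \emph{standard} one.

\begin{definition}
A representation is \emph{positive} if the entries of all $U_k$ and $D_k$
lie in $\mathbb N[q^\R]$, and \emph{self-adjoint} if $D_k=U_k^T$. It is a
\emph{tableau system} if, for all $k$, $s$ and $t$, the entries
$\ip{U_kt,s}$ and $\ip{D_ks,t}$ are either both zero or both powers of $q$.
It is \emph{connected} if exactly one basis element is killed by $D_1$.
\end{definition}

Thus in a tableau system $F_{s/t}$ and $G_{s/t}$ count the same tableaux,
possibly by different statistics. In a positive representation the
coefficients $\ip{D_kU_kb,b}$ of $\phi$ lie in $\Q[q^\R]$. So we may set
$q=1$, and we write $a_k(1)$ for the resulting parameters.

\begin{theorem}\label{thm:positive}
Let $g_1,\dots,g_n$ be real and $a_k=\sum_{i=1}^nq^{2kg_i}$. The following
are equivalent.
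\begin{enumerate}
\item Every positive self-adjoint representation of $H[a_i]$ is a direct sum
of ribbon products.
\item There are no four distinct indices $i,j,l,m$ with
$g_i+g_j=2g_l=2g_m$.
\end{enumerate}
In particular (1) holds for the ribbon parameters
$a_k=(1-q^{2nk})/(1-q^{2k})$.
\end{theorem}

\begin{theorem}\label{thm:tableau}
Let $V$ be a tableau system with $n=a_1(1)\ge1$. Then $a_2(1)\ge n$. Suppose
that either
\begin{enumerate}
\item[(i)] $a_k(1)\le n$ for all $k$, or
\item[(ii)] $V$ is connected and $a_2(1)=n$.
\end{enumerate}
Then, after multiplying the basis vectors by powers of $q$, the
representation $V$ is a direct sum of ribbon products. In particular
$a_k=\sum_{i=1}^nq^{2kg_i}$ for some $g_i$, and each nonzero $F_{s/t}$ and
$G_{s/t}$ is a power of $q$ times a product of ribbon functions.
\end{theorem}

The proofs are completed at the end of Section~\ref{sec:weights}.

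\section{The tableaux}\label{sec:one}

We first treat $q=1$. Here the parameters are allowed to vanish.

\begin{prop}\label{prop:one}
Let $V$ be a self-adjoint representation over $\Q$ in which all $U_k$ have
integer entries and $U_1$ has entries $0$ and $1$. Let $n=a_1\geq 1$. Then
$a_2\ge n$. Suppose that either
\begin{enumerate}
\item[(i)] $a_k\le n$ for all $k$, or
\item[(ii)] $V$ is connected, $a_2=n$, and all $U_k$ have entries $0$ and $1$.
\end{enumerate}
Then $V$ is a direct sum of copies of the standard representation on $Y^n$.
\end{prop}

\begin{proof}
Write $U=U_1$ and $D=D_1$. Say that $s$ \emph{covers} $t$ if $\ip{Ut,s}=1$,
and let $d(t)$ be the number of lower covers of $t$. The relation
$DU-UD=n$ says that $t$ has $d(t)+n$ upper covers, and that two distinct
elements have as many common upper covers as common lower covers.

\smallskip
\emph{Step 1: intervals of length two.} For a function $f$ of pairs put
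\[
[f](t)=\sum_sf(t,s)-\sum_wf(w,t).
\]
Let $m(t,s)=\ip{U^2t,s}$ and
$\beta(t,s)=\ip{B_{-2}t,s}=2\ip{U_2t,s}-m(t,s)$. The diagonal entries of
$[B_2,B_{-2}]=2a_2$ and of $[D^2,U^2]=4nUD+2n^2$ give
\[
[\beta^2]=2a_2,\qquad [m^2]=4nd+2n^2.
\]
Let $\one$ be the formal sum of all elements of $S$. As in~\cite{Sta}, we
have $D\one=(U+n)\one$. Hence $D^2\one=(U^2+2nU+n^2+n)\one$, which says that
$[m]=2nd+n^2+n$. Therefore
\[
[g]=2(a_2-n),\qquad\text{where } g=\beta^2+(m-1)^2-1.
\]
Since $\beta\equiv m \pmod 2$, we have $g\ge0$. Taking $t$ of least degree
gives $a_2\ge n$.

From now on $a_2=n$. Induction on degree gives $g=0$. So $m\le2$, and
$\ip{U_2t,s}$ is $0$ if $m=0$, is $0$ or $1$ if $m=1$, and is $1$ if $m=2$.

\smallskip
\emph{Step 2: the covering relation.} Let $b$ have no lower cover, and let
$C_k$ be the set of elements reached from $b$ in $k$ upward steps. Suppose
that $C_0\cup\dots\cup C_k$ is closed under taking lower covers and has been
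identified with the shapes of size at most $k$. We extend this to $k+1$.

Let $s\in C_{k+1}$. Any two lower covers of $s$ have a common lower cover.
So all lower covers of $s$ lie in $C_k$, and any two of them are
\emph{adjacent}, meaning that they differ by moving one box. Note that
\begin{itemize}
\item[(B)] a shape adjacent to each of two adjacent shapes either contains
their intersection or is contained in their union.
\end{itemize}
As $m\le2$, no three lower covers of $s$ contain a common shape of size
$k-1$. So if $s$ has at least two lower covers, they all lie in one shape
$\nu$ of size $k+1$. We then say that $s$ \emph{belongs} to $\nu$. Any two
shapes covered by $\nu$ in $Y^n$ have exactly one common upper cover in $S$,
and it belongs to $\nu$.

We claim that if $\nu$ has at least two corners, then only one element
belongs to it. This is clear for two corners. Given three or more, we can
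remove a corner so that the resulting shape $\la$ is not covered by a shape
with only one corner, that is, by a rectangle in a single lane. Indeed, if
$\nu$ meets two lanes, remove a corner so that two lanes remain nonempty.
Otherwise remove a corner lying between two others; a rectangle containing
$\la$ then has at least two more boxes than $\la$.

Each of the $d(\la)+n$ shapes covering $\la$ in $Y^n$ now has an upper cover
of $\la$ belonging to it. Since $\la$ has only $d(\la)+n$ upper covers in
$S$, exactly one of them belongs to $\nu$. This one must cover all the
shapes that $\nu$ covers, which proves the claim.

The remaining upper covers of any $\la\in C_k$ cover only $\la$. By
counting, they are as many as the rectangles covering $\la$. This completes
the induction. So every component of the covering graph is a copy of $Y^n$.

\smallskip
\emph{Step 3: the operator $U_2$.} By Step 1, only the coefficients
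$\epsilon(H)\in\{0,1\}$ for adding a domino $H$ to a shape $\la$ are
unknown. The entry of $[D_1,U_2]=nU_1$ from $\la+z$ to $\la+H$ shows, with
(A), that $\epsilon(H)$ does not depend on $\la$. Apply $[U_1,U_2]=0$ to a
row of three boxes, to a column of three boxes, and to $\{x,x^E,x^S\}$. We
find that $\epsilon$ is constant on the dominoes within a row, that it is
constant on those within a column, and that
$\epsilon(\{x,x^E\})+\epsilon(\{x,x^S\})=1$. Every row meets every column.
So after transposing some of the lanes, $U_2$ adds exactly the horizontal
strips.

\smallskip
\emph{Step 4: the remaining operators.} Let $U'_k$ and $B'_k$ act by the
standard representation on each component. Suppose that $k\ge3$ and
$U_j=U'_j$ for $j<k$. Put $X=U_k-U'_k$.

In case (i), let $\beta$ and $\beta'$ now denote the entries of $B_{-k}$ and
$B'_{-k}$. Newton's identities give $B_{-k}-B'_{-k}=kX$, and the
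Murnaghan--Nakayama rule gives $\beta'\in\{0,\pm1\}$. Hence
$\beta^2\ge\beta'^2$, with equality only if $\beta=\beta'$. But
$[\beta^2-\beta'^2]=k(a_k-n)\le0$. Induction on degree gives $X=0$.

In case (ii) we have $S=Y^n$, and $X$ commutes with $U$ and $D$ by
\eqref{eq:first}. Negative entries of $X$ occur only at horizontal strips,
and positive entries only elsewhere. Suppose that $t$ has least degree with
$Xt\ne0$. Then $DXt=0$, so $Xt$ has a negative coefficient, say at $s_0$.
Remove from $s_0$ a corner outside $t$. The resulting shape contains $t$,
and as $DXt=0$ it has an upper cover $s$ with positive coefficient in $Xt$.
So $s/t$ contains a vertical domino.

For every corner $x$ of $s$, the shape $s-x$ has an upper cover with
negative coefficient in $Xt$. Hence $x\notin t$ and $(s-x)/t$ is a
horizontal strip. So each corner of $s$ is the bottom box of every vertical
domino in $s/t$. It follows that $s$ is a rectangle with corner $x$, and
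that $s/t$ consists of $x^N$ and the last $k-1\ge2$ boxes of the bottom row.
Then $z=x^{NW}$ is a corner of $t$. Since $XU(t-z)=UX(t-z)=0$, some upper
cover $t'\ne t$ of $t-z$ has $\ip{Xt',s}<0$. But $s/t'$ contains $z$ and
$z^S$, so it is not a horizontal strip. This contradiction gives $X=0$.
\end{proof}

The next lemma removes the hypothesis on $U_1$.

\begin{lemma}\label{lem:monomial}
Suppose that condition (2) of Theorem~\ref{thm:positive} holds. In a
positive self-adjoint representation of $H[a_i]$, every nonzero entry
$\mu(t,s)=\ip{U_1t,s}$ is a power of $q$.
\end{lemma}

\begin{proof}
Suppose that $\mu(\la,s_0)$ is a counterexample with $k=|\la|$ least. Steps
1 and 2 above proceed one degree at a time, and $a_2(1)=n$. They therefore
identify the elements of degree at most $k$ with shapes in copies of $Y^n$.
Say that $s$ covers $t$ if $\mu(t,s)\neq0$. From $[D_1,U_1]=a_1$ we get
\begin{equation}\label{eq:gram}
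\sum_s\mu(\la,s)^2=\sum_t\mu(t,\la)^2+a_1.
\end{equation}
Moreover, for distinct $\la',\la''$ of degree $k$, the sum
$\sum_s\mu(\la',s)\mu(\la'',s)$ equals the monomial $\mu(t,\la')\mu(t,\la'')$
if they have a common lower cover $t$, and is zero otherwise. So adjacent
shapes have exactly one common upper cover, and $s_0$ covers only $\la$.

Setting $q=1$ in \eqref{eq:gram} shows that $\la$ has at most $d(\la)+n-4$
upper covers besides $s_0$. Let $t$ be a lower cover of $\la$. It has
$d(t)+n-1\ge d(\la)+n-2$ other upper covers. So two of these, $\la'$ and
$\la''$, share the same upper cover $s_t$ with $\la$. The equations for the
three pairs among $\la,\la',\la''$ give $\mu(\la,s_t)=\mu(t,\la)$. By (B),
every lower cover of $s_t$ contains $t$, so the $s_t$ are distinct.

Cancelling these terms in \eqref{eq:gram}, we find that
$a_1-\mu(\la,s_0)^2$ has nonnegative coefficients. Then so has
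$a_1-(q^\alpha+q^{\alpha'})^2$ for some $\alpha,\alpha'$, possibly equal.
This contradicts condition (2).
\end{proof}

\section{The weights}\label{sec:weights}

\begin{prop}\label{prop:weights}
Let $V$ be a tableau system which becomes the standard representation on
$Y^n$ at $q=1$. After multiplying the basis vectors by powers of $q$, it is
a ribbon product. No rescaling is needed if $V$ is self-adjoint.
\end{prop}

The proof takes five lemmas. For a horizontal strip $H$ write
$\ip{U_k\la,\la+H}=q^{u(H|\la)}$, and put $e(x|\la)=u(\{x\}|\la)$. An
equality between sums of powers of $q$ is an equality between multisets of
exponents. We may therefore compare the sums of the exponents, or of their
squares. We call these the first and second \emph{moments}.

\begin{lemma}\label{lem:gauge}
After rescaling, $D_1=U_1^T$. The function $e$ then takes finitely many
values, and there is an antisymmetric function $\theta$ on pairs of
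incomparable boxes such that
\begin{equation}\label{eq:theta}
u(H|\la+z)=u(H|\la)+\sum_{x\in H}\theta(x,z)
\end{equation}
whenever $H$ can be added to both $\la$ and $\la+z$.
\end{lemma}

\begin{proof}
Write $\ip{D_1(\la+x),\la}=q^{\bar e(x|\la)}$. If $x\ne y$ can both be added
to $\la$, the relation $[D_1,U_1]=a_1$ gives
\begin{equation}\label{eq:square}
e(y|\la+x)+\bar e(x|\la+y)=\bar e(x|\la)+e(y|\la).
\end{equation}
Exchange $x$ and $y$ and subtract. This shows that $e-\bar e$ has the same
sum along the two chains from $\la$ to $\la+x+y$. So it is the increment of
a function on $Y^n$, and we can rescale to get $e=\bar e$.

By \eqref{eq:square}, $\theta_\la(x,y)=e(x|\la+y)-e(x|\la)$ is now
antisymmetric. If $z$ can also be added to $\la$, then
$\theta_{\la+z}(x,y)-\theta_\la(x,y)$ is antisymmetric in $x,y$ and
symmetric in $y,z$. Hence it is zero, and by (A) $\theta_\la$ does not
depend on $\la$. The entry of $[D_1,U_k]=a_1U_{k-1}$ from $\la+z$ to $\la+H$
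gives $u(H|\la+z)+e(z|\la+H)=e(z|\la)+u(H|\la)$, which is \eqref{eq:theta}.

Finally, the diagonal entries of $[D_1,U_1]=a_1$ give
\begin{equation}\label{eq:diag}
\sum_{x\text{ addable}}q^{2e(x|\la)}
-\sum_{x\text{ removable}}q^{2e(x|\la-x)}=a_1.
\end{equation}
By induction on $|\la|$, every value of $2e$ is an exponent occurring in
$a_1$.
\end{proof}

For incomparable boxes $x,y$, and also for $y=x^E$, define
\[
\rho(x,y)=u(\{x,y\}|\la)-e(x|\la)-e(y|\la+x).
\]
By \eqref{eq:theta} and (A) this does not depend on $\la$. For incomparable
boxes we have
\begin{equation}\label{eq:rhotheta}
2\theta(x,y)=\rho(x,y)-\rho(y,x).
\end{equation}

\begin{lemma}\label{lem:rho}
There are constants $\tau_i$ such that $\rho(x,x^E)=\rho(x^{NE},x)=\tau_i$
for all boxes $x$ in lane $i$ for which these are defined. Moreover, for $x$
in lane $i$:
\begin{enumerate}
\item[(a)] If $y$ is incomparable with $x$ and $x^S$, then
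$\rho(y,x^S)=\rho(x,y)$.
\item[(b)] If $y$ is incomparable with $x$ and $x^E$, then
$\rho(x^E,y)=\rho(y,x)$. In addition, either $\rho(y,x)=\tau_i$ or
$\rho(x,y)=\rho(y,x^E)$.
\item[(c)] Let $x,y,z$ be pairwise incomparable, with
$\rho(y,x)=\rho(y,z)=\tau$, $\rho(x,y)\ne\tau$ and $\rho(z,y)\ne\tau$. Then
$\rho(x,z)\ne\rho(z,x)$. If also $\rho(z,x)=\tau$, then
$\rho(x,z)=\rho(z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply $U_1U_2=U_2U_1$ to skew shapes with three boxes. Let $E(x,y,z)$ be
the sum of the three values of $e$ when $x,y,z$ are added in this order. A
term of $U_1U_2$ has exponent $E(x,y,z)+\rho(x,y)$, and a term of $U_2U_1$
has exponent $E(x,y,z)+\rho(y,z)$. Replacing consecutive incomparable
entries $x,y$ by $y,x$ increases $E$ by $\rho(x,y)-\rho(y,x)$.

For each of the following ordered skew shapes, each side has a single term:
\[
(x,x^E,x^{EE}),\qquad(x,x^E,x^S),\qquad(x^{NE},x,x^E),\qquad(x,y,x^S).
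\]
So $\rho$ of the first two entries equals $\rho$ of the last two. The first
three shapes give the constants $\tau_i$, and the last gives (a).

For $\{x,x^E,y\}$ each side has two terms. Subtracting $E(x,y,x^E)$, we get
\[
\{\rho(x,y),\ \rho(y,x^E)-\rho(x^E,y)+\tau_i\}
=\{\rho(y,x^E),\ \rho(x,y)-\rho(y,x)+\tau_i\}.
\]
The first moment gives the equation in (b). The two ways of matching
$\rho(x,y)$ give the alternative.

For three incomparable boxes, let $T$ be the sum of the six values of
$\rho$, and put $c=e(x|\la)+e(y|\la)+e(z|\la)+T/2$. The term of $U_1U_2$
with $z$ last has exponent $c-\rho(x,z)-\rho(y,z)$. The term of $U_2U_1$
with $z$ first has exponent $c-\rho(z,x)-\rho(z,y)$. In the situation of
(c), denote by $\alpha,\alpha',v,v'$ the result of subtracting $\tau$ from
$\rho(x,y),\rho(z,y),\rho(x,z),\rho(z,x)$. Then
\[
\{v',\ v,\ \alpha+\alpha'\}=\{\alpha+v,\ \alpha'+v',\ 0\},
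\qquad \alpha,\alpha'\neq0.
\]
If $v=v'$, this value occurs at least twice on the left and at most once on
the right, which is impossible. If $v'=0$, then
$\{v,\alpha+\alpha'\}=\{\alpha+v,\alpha'\}$, so $v=\alpha'$.
\end{proof}

\begin{lemma}\label{lem:abacus}
There is a ribbon product on $Y^n$ with the same function $\theta$ as $V$.
\end{lemma}

\begin{proof}
Let $x$ be in lane $i$ and $y$ in lane $j$. If $i=j$, assume that $x$ is
strictly north and strictly east of $y$. By (a) and (b),
\[
\rho(y^E,x^E)=\rho(x^E,y)=\rho(y,x)=\rho(x,y^S)=\rho(y^S,x^S).
\]
Together with $\rho(y^{NE},y)=\tau_j$, this shows that $\rho$ is unchanged
when both boxes are translated. It also shows that, for given lanes, $\rho$
depends only on $d=c(x)-c(y)$, and that
\[
\rho(x,y)=f_{ij}(d),\qquad\rho(y,x)=f_{ij}(d+1)
\]
for some function $f_{ij}$. Here $d\ge2$ if $i=j$, and $f_{ii}(2)=\tau_i$.
The alternative in (b) becomes
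\begin{equation}\label{eq:alt}
f_{ij}(d+1)=\tau_i\quad\text{or}\quad f_{ij}(d)=f_{ij}(d+2).
\end{equation}
We now let $x,y,z$ stand for diagonals, and write $x+m$ for the diagonal in
the same lane with content $c(x)+m$. Part (c) applies to any three diagonals
provided that those in a common lane are at distance at least $2$.

\smallskip
\emph{One lane.} We claim that $f=f_{ii}$ is constant. Put $\tau=\tau_i$. If
two consecutive values of $f$ differed from $\tau$, then descending with
\eqref{eq:alt} would give $f(2)\ne\tau$. So this does not happen. Suppose
that $f(d)=\tau+\alpha$ with $\alpha\ne0$, so that $d\ge3$. Apply (c) with
$x=y+d$ and $z=y-d+1$. One of $f(2d-1)$ and $f(2d)$ is $\tau$, so the other
is $\tau+\alpha$. Repeating this, we see that $f$ takes both of the values
$\tau$ and $\tau+\alpha$ infinitely often.

Let $\la$ lie in lane $i$ and have exactly $r$ rows, and let $w$ be the
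first box of row $r+1$. Summing \eqref{eq:rhotheta} along the rows gives
\[
2e(w|\la)=C_r+\sum_{l=1}^rf(\la_l-l+r+1),
\]
where $C_r$ does not depend on $\la$. The arguments of $f$ can be any $r$
distinct integers that are at least $2$. So $e$ has two values differing by
$r\alpha/2$, for every $r$. This contradicts Lemma~\ref{lem:gauge} and
proves the claim.

\smallskip
\emph{Two lanes.} Suppose that $i\ne j$ and that $f=f_{ij}$ is not constant.
We then call the lanes \emph{linked}. If two consecutive values of $f$
differ from $\tau_i$, then $f$ has period $2$ by \eqref{eq:alt}. Part (c),
with $z=x+2$ and $y$ in lane $j$, then gives $\rho(x,z)\neq\rho(z,x)$,
contrary to the claim. So the values different from $\tau_i$ are isolated.
Two such values would give the same contradiction. Hence $f=\tau_i$ except
at one point, where $f=\tau_i+2\sigma_{ij}$ with $\sigma_{ij}\neq0$.

Write $x\succ y$ when $c(x)-c(y)$ is this point. Since
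$f_{ji}(d)=f_{ij}(1-d)$, we have $\tau_i=\tau_j$ and
$\sigma_{ij}=\sigma_{ji}$, and
\[
x\succ y\iff y+1\succ x.
\]
For each $y$ there is exactly one $x\succ y$ in each lane linked to that of
$y$. By \eqref{eq:rhotheta}, $\theta(x,y)$ equals $\sigma_{ij}$ if
$x\succ y$, equals $-\sigma_{ij}$ if $y\succ x$, and vanishes for all other
pairs of incomparable boxes.

\smallskip
\emph{Three lanes.} Let $x\succ y$ and $z\succ y$ with $x\neq z$. By (c),
the lanes of $x$ and $z$ are linked and either $x\succ z$ or $z\succ x$. Say
$x\succ z$. Then (c) also shows that the pairs $(x,z)$ and $(z,y)$ have the
same $\sigma$. Applying this to $y+1\succ x\succ z$ and $y+1\succ z$, we get
the same $\sigma$ for the third pair. So the lanes fall into classes of
mutually linked lanes, with one value of $\sigma$ in each class.

There is no cycle $x\succ z\succ w\succ x$. For such a cycle would give
$x+1\succ w$ and $z\succ w$, so that $x+1$ and $z$ would be related by
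$\succ$ in one direction or the other. But the only diagonals in the lane of
$z$ related to $x+1$ are $z+1$ and $z+2$.

Take a class with $N$ lanes and a diagonal $y_0$ in it. By the last two
paragraphs, the diagonals $x\succ y_0$ can be numbered $y_1,\dots,y_{N-1}$
so that $y_a\succ y_{a'}$ for $a>a'$. Put $\pi(y_a+m)=a+Nm$. Within the
class, $x\succ y$ holds exactly when $0<\pi(x)-\pi(y)<N$. In the ribbon
representation with these positions, this is exactly when adding $y$ raises
the spin of $x$ by one and adding $x$ lowers the spin of $y$ by one. For
other incomparable boxes the spin is unchanged. The tensor product of these
representations over all classes has the required $\theta$.
\end{proof}

\begin{lemma}\label{lem:U1}
There is a ribbon product $V'$ on $Y^n$ with $U'_1=U_1$.
\end{lemma}

\begin{proof}
Let $e'$ belong to the product of Lemma~\ref{lem:abacus}, taken with
$\gamma=0$ in each factor. By (A), $\gamma(x)=e(x|\la)-e'(x|\la)$ does not
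depend on $\la$. It is bounded. We must show that it is constant on each
class.

For a function $f$ of the edges of $Y^n$, let $[f](\la)$ be its sum over the
edges going up from $\la$ minus its sum over the edges going down. Let
$[f]_i$ be the contribution of lane $i$. The first two moments of
\eqref{eq:diag}, for $e$ and for $e'$, show that $[\gamma]$ and
$[\gamma^2+2\gamma e']$ do not depend on $\la$.

Adding a box $x$ changes $[\gamma]$ by $\gamma(x^+)+\gamma(x^-)-2\gamma(x)$.
Here $x^+=x^E$ if that box becomes addable; otherwise $x^+=x^N$, which
ceases to be removable. Likewise $x^-$ is $x^S$ or $x^W$. If $x$ is not in
the first row, both choices of $x^+$ occur with the same $x^-$. So
$\gamma(x^N)=\gamma(x^E)$, and $\gamma$ depends only on the diagonal. In
each lane it is then an affine function of the content. Being bounded, it is
a constant $\gamma_i$ on lane $i$.

It follows that $\sum_l\gamma_l[e']_l$ does not depend on $\la$. Take boxes
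$x\succ y$ in lanes $i$ and $j$, both addable to $\la$, and form the mixed
second difference with respect to adding $x$ and $y$. For $[e']_i$ it is
\[
\theta(x+1,y)+\theta(x-1,y)-2\theta(x,y)=-3\sigma_{ij}.
\]
For $[e']_j$ it is $3\sigma_{ij}$, and for the other lanes it is $0$. Hence
$\gamma_i=\gamma_j$.
\end{proof}

\begin{lemma}\label{lem:Uk}
We have $U_k=U'_k$ and $D_k=D'_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $k\ge2$ and assume that $U_{k-1}=U'_{k-1}$. By \eqref{eq:first},
$X=U_k-U'_k$ commutes with $U_1$ and $D_1$. By \eqref{eq:theta} and (A),
$\delta(H)=u(H|\la)-u'(H|\la)$ does not depend on $\la$.

For a skew shape $\Sigma$ with $k+1$ boxes, the first moment of $XU_1=U_1X$
gives
\[
\sum_{x\text{ minimal}}\delta(\Sigma-x)=\sum_{x\text{ maximal}}\delta(\Sigma-x),
\]
where we omit the terms in which $\Sigma-x$ is not a horizontal strip. If
$x,x^S$ are the only two boxes of $\Sigma$ sharing a column, this reads
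$\delta(\Sigma-x)=\delta(\Sigma-x^S)$. If $x,x^E$ are the only comparable
boxes, it reads $\delta(\Sigma-x)=\delta(\Sigma-x^E)$.

Using the first identity, slide the boxes of a strip down, starting with the
leftmost box in each lane, until they lie in prescribed distinct rows far
below. Using the second, slide them to the right, starting with the
rightmost, into prescribed distant columns. Two strips with the same number
of boxes in each lane can be brought to the same place in this way. So
$\delta(H)=\delta(i_1,\dots,i_k)$ is a symmetric function of the lanes of
the boxes of $H$.

Now let $\la$ consist of a single row in each lane. Choose the rows so long,
and so different in length, that in $V'$ all moves within $k$ steps of their
ends have spin $0$. Let $H$ prolong these rows by $k-1$ boxes, in lanes
$i_1,\dots,i_{k-1}$. Consider the entry of $D_1X=XD_1$ from $\la$ to
$\la+H$. In lane $j$, the term that adds and removes a further box at the
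end of the row cancels the term that removes and restores the last box of
$\la$. There remain the terms for the first box $y_j$ of the second row.
With $c_j=e(y_j|\la)$, they give
\[
\sum_jq^{2c_j+\delta(i_1,\dots,i_{k-1},j)}=\sum_jq^{2c_j}.
\]
The first two moments are
\[
\sum_{i_k}\delta(i_1,\dots,i_k)=0,\qquad
\sum_{i_k}\bigl(\delta(i_1,\dots,i_k)^2+4c_{i_k}\delta(i_1,\dots,i_k)\bigr)=0.
\]
Sum the second equation over $i_1,\dots,i_{k-1}$. The linear terms vanish on
summing over $i_1$, by the first equation and the symmetry of $\delta$. So
$\sum\delta^2=0$, and $X=0$.

The transposes $D_k^T$ and $U_k^T$ form a tableau system with the same first
operator $U_1$. The same argument therefore gives $D_k^T=U'_k$.
\end{proof}

This proves Proposition~\ref{prop:weights}.

\begin{proof}[Proof of Theorem~\ref{thm:tableau}]
At $q=1$ the system satisfies the hypotheses of
Proposition~\ref{prop:one}. So $a_2(1)\ge n$, and in either case $V$ is a
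direct sum of tableau systems that become standard at $q=1$. Apply
Proposition~\ref{prop:weights} to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Assume (2), and let $V$ be positive and self-adjoint. By
Lemma~\ref{lem:monomial}, case (i) of Proposition~\ref{prop:one} applies at
$q=1$. So every entry of every $U_k$ takes the value $0$ or $1$ there. By
positivity, it is zero or a power of $q$. Now apply
Proposition~\ref{prop:weights} to each component.

Conversely, suppose that $g_i+g_j=2g_l=2g_m$ with distinct indices. Let
$U^Y(x)$ be the standard operator on $Y$. The operator
$U^Y(q^{g_i}x)U^Y(q^{g_j}x)$ and its transpose define a positive
representation with parameters
\[
(q^{kg_i}+q^{kg_j})^2=q^{2kg_i}+q^{2kg_j}+q^{2kg_l}+q^{2kg_m}.
\]
Tensor it with a ribbon representation with $N=1$ for each remaining index.
The result has the Pieri coefficient $q^{g_i}+q^{g_j}$, so it is not a sum
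of ribbon products.
\end{proof}

\begin{remark}
In case (ii) of Theorem~\ref{thm:tableau} we used only the relations
\eqref{eq:first}, their analogues with $U$ and $D$ exchanged, and the
diagonal of $[B_2,B_{-2}]$ at $q=1$. So in that setting these few relations
imply all the others, and hence all the conclusions of
Theorem~\ref{thm:lam}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Schur functions}
Let $V$ be a connected tableau system with $a_1(1)=n\geq1$, and set $q=1$.
Every element of $S_2$ occurs in $U_1^2b$, so
$(n^2+a_2)/2=\ip{U_2b,U_2b}\le\ip{U_2b,U_1^2b}=n^2$. Thus
\begin{equation}\label{eq:range}
n\le a_2(1)\le n^2,\qquad a_2(1)\equiv n\pmod 2.
\end{equation}
For $n=1$, the condition on $a_2$ in Theorem~\ref{thm:tableau} is therefore
automatic. Up to powers of $q$, the Schur functions are the only family
obtained.

\subsection{Ribbon functions}
Take $a_k=(1-q^{2nk})/(1-q^{2k})$. By Theorem~\ref{thm:positive}, a connected
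positive self-adjoint representation is obtained by dividing
$\{0,1,\dots,n-1\}$ into arithmetic progressions and taking a ribbon
representation for each. A progression has the form
$\gamma,\gamma+\sigma,\dots,\gamma+(N-1)\sigma$, and the remaining choices
are its direction and an $N$-core. The single progression $0,1,\dots,n-1$
gives the functions of~\cite{LLT}.

\subsection{Larger values of $a_2$}
One might hope that every connected tableau system is a ribbon product. We
show that this is false, and that the upper bound in \eqref{eq:range} is
attained.

Fix $r\ge2$. An element of $S$ is a partition $\la$ together with, for each
odd $i$, a word $w_i$ of length $\la_i-\la_{i+1}$ in an alphabet of $r$
letters. Its degree is $|\la|$. Put $\ip{U_k(\mu,v),(\la,w)}=1$ if $\la/\mu$
is a horizontal strip of size $k$ and, for each odd $i$, the words $v_i$ and
$w_i$ agree in their first $\mu_i-\la_{i+1}$ letters. Let all other entries
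be $0$, and put $D_k=U_k^T$.

\begin{prop}
These operators form a connected tableau system with $a_k=r^k$.
\end{prop}

\begin{proof}
We first check \eqref{eq:DU} with $\phi(z)=1/(1-rz)$. Take elements
$(\mu,v)$ and $(\nu,v')$. Put $M_i=\max(\mu_i,\nu_i)$ and
$m_i=\min(\mu_i,\nu_i)$, and let $\ell_i$ be the length of the longest
common prefix of $v_i$ and $v'_i$.

An element occurring in both $U(x)(\mu,v)$ and $U(y)(\nu,v')$ has a shape
$\la$ with $\la_1\ge M_1$ and $M_{i+1}\le\la_{i+1}\le m_i$. Such a shape
occurs exactly when $m_i-\la_{i+1}\le\ell_i$ for all odd $i$. In that case
$w_i$ has $\la_i-M_i$ free letters.

An element occurring in both $D(y)(\mu,v)$ and $D(x)(\nu,v')$ has a shape
$\kappa$ with $M_{i+1}\le\kappa_i\le m_i$. Such a shape occurs exactly when
$\kappa_i-M_{i+1}\le\ell_i$ for all odd $i$. In that case $w_i$ has
$m_{i+1}-\kappa_{i+1}$ free letters.

We match the two using the familiar local rule for the RSK correspondence:
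\[
\la_1=M_1+j,\qquad \la_{i+1}+\kappa_i=M_{i+1}+m_i.
\]
This is a bijection between the shapes $\la$ and the pairs $(\kappa,j)$ with
$j\ge0$, and it respects the conditions involving $\ell_i$. The shape $\la$
has exactly $j$ more free letters than $\kappa$, and
$|\la|+|\kappa|=|\mu|+|\nu|+j$. This proves \eqref{eq:DU}.

To see that the $U_k$ commute, put $C(x,x')=[U(x),U(x')]$. By
\eqref{eq:DU}, $C(y,y')^TC(x,x')$ is a scalar series times
$C(x,x')C(y,y')^T$. Suppose that $C$ kills all elements of degree less than
$|t|$. Since $C$ raises degree, the diagonal entry at $t$ gives
$\ip{C(x,x')t,C(y,y')t}=0$. The coefficients are real, so $C(x,x')t=0$. By
induction $C=0$, and the $D_k$ commute by transposition. Finally, every
element of positive degree has a lower cover, obtained by removing a corner.
\end{proof}

For any $n\ge2$, tensor the case $r=2$ with the standard representation on
$Y^{n-2}$. This gives a connected tableau system with $a_1=n$ and $a_2=n+2$,
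which is therefore not a ribbon product. By \eqref{eq:range}, the hypothesis
$a_2(1)=n$ in Theorem~\ref{thm:tableau} cannot be relaxed to any larger
possible value. We do not know which sequences $a_k$ occur for tableau
systems with $a_2(1)>a_1(1)$.

\end{document}
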